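# A short proof of the interval theorem for $\mathcal F$-Borel complexities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovařík proved that every closed interval in $[2,\omega_1]$ is the set of $\mathcal F$-Borel complexities of some space in its compactifications. We give a short, self-contained proof. We start from a universal Borel or analytic set and attach at most one convergent sequence to each point of its complement. The complexities of the resulting space can then be read off from the classical Borel hierarchy of the Cantor set.

## 1. Introduction

All spaces are Tychonoff, and we work in ZFC. For a space $T$, let $\mathcal F_0(T)$ be the family of closed sets. For $0<\xi<\omega_1$, let $\mathcal F_\xi(T)$ consist of the countable unions (if $\xi$ is odd) or countable intersections (if $\xi$ is even) of sets from $\bigcup_{\eta<\xi}\mathcal F_\eta(T)$. Limit ordinals are even. Let $\mathcal F_{\omega_1}(T)$ consist of the Suslin sets $\bigcup_{\nu\in\omega^\omega}\bigcap_n F_{\nu|n}$ with all $F_s$ closed.

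The *complexity* $c(S,T)$ is the least $\xi$ with $S\in\mathcal F_\xi(T)$, when there is one. Put
$$\operatorname{Compl}(X)=\{c(X,K): K\text{ is a compactification of }X\}.$$

**Theorem** (Kovařík [6], Theorem 2.2 of the arXiv version). *For all $2\le\alpha\le\beta\le\omega_1$ there is a space $X$ with $\operatorname{Compl}(X)=[\alpha,\beta]$.*

**Previous work.** Talagrand [7] constructed a space that attains both complexities $2$ and $\omega_1$. For even $\beta$, Kovařík [5] obtained spaces with $\{\alpha,\beta\}\subset\operatorname{Compl}(X)\subset[\alpha,\beta]$. (We use the indexing of [6].) In [6] he treated odd $\beta$ and gave two proofs of the Theorem, which are the only earlier proofs I know.

Both rest on Talagrand's broom spaces. The lower bounds use a transfinite hierarchy of brooms and a special almost disjoint family, whose existence is quoted from [7]. The upper bounds use derivatives of trees and a theory of regular representations of $\mathcal F$-Borel sets. The compactifications come from a theory of amalgamations. One of the two proofs also uses generalized sums, called zoom spaces.

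**What is new.** The contribution is the space constructed in Section 3 and the computation of its complexities. None of the above machinery is needed, and one argument covers odd, even, limit and uncountable $\beta$. There are three ingredients.

- Our almost disjoint family consists of convergent sequences with distinct limits, chosen independently of one another. A spare coordinate lists all the countable data that the lower bound will require.
- In any compactification, a point of the remainder corresponds to finitely many of these limits. This gives the upper bound in all compactifications.
- Each prescribed complexity is attained by taking the closure of the graph of one real function.

We quote only textbook facts. In particular, the known absoluteness lemma that moves the left endpoint from $2$ to $\alpha$ is proved in full in Section 4.

**Borrowed ideas.** Using a space with one non-isolated point, defined by an almost disjoint family, is Talagrand's idea [7]. Kovařík [6] uses the fact that a remainder point has a neighbourhood essentially covered by finitely many members of the family. He also obtains intermediate complexities by letting only some members converge. Refining a metric topology by sequences that meet countable sets listed in advance is familiar from [1, 3].

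## 2. Preliminaries

**Elementary properties.** The classes $\mathcal F_\xi$ increase with $\xi\le\omega_1$. Each is closed under finite unions, finite intersections and continuous preimages. The $\mathcal F_\xi$ sets of a subspace are the traces of the $\mathcal F_\xi$ sets of the whole space. In particular, for a point $x\in S\subset T$,
$$c(S,T)=c(S\setminus\{x\},\,T\setminus\{x\}).\tag{1}$$

**Classical facts.** In a compact metric space and for countable $\xi$, the class $\mathcal F_\xi$ is $\mathbf\Pi^0_{1+\xi}$ if $\xi$ is even and $\mathbf\Sigma^0_{1+\xi}$ if $\xi$ is odd. The class $\mathcal F_{\omega_1}$ is that of the analytic sets. Let $C\subset[0,1]$ be the Cantor set and let $P=[0,1]\setminus\mathbb Q$. We use the following facts [4, §§14, 22, 25, 26].

- For each $\xi\le\omega_1$, some subset of $C$ has complexity exactly $\xi$ in $C$.
- For each $\xi\le\omega_1$ there is a *universal set* $U\in\mathcal F_\xi(C^2)$. This means that every member of $\mathcal F_\xi(C)$ equals $U_a=\{b:(a,b)\in U\}$ for some $a\in C$.
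- Every nonempty analytic set is a continuous image of $P$.

**Formulas.** A *formula of level $0$* is one of the variables $v_0,v_1,\dots$. For $0<\xi<\omega_1$, a *formula of level $\xi$* is a formal union ($\xi$ odd) or intersection ($\xi$ even) of a sequence of formulas of lower levels. We write $\Phi(S_n)$ for the set obtained from a formula $\Phi$ by substituting $S_n$ for $v_n$, for all $n$.

Thus, for countable $\xi$, the members of $\mathcal F_\xi(T)$ are exactly the sets $\Phi(F_n)$ with $\Phi$ of level $\xi$ and all $F_n$ closed in $T$. Formulas contain no complements, so induction gives the following monotonicity property. The two sequences of sets may lie in different spaces.

**(M)** *If $x\in\Phi(S_n)$, and $x'\in S'_n$ for every $n$ such that $x\in S_n$, then $x'\in\Phi(S'_n)$.*

**Lemma 1.** *Let $N$ be compact and let $R\subset T\times N$ be closed. For $x\in T$ and $S\subset N$ put*
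$$R_x=\{z:(x,z)\in R\},\qquad S^*=\{x\in T:R_x\cap S\ne\emptyset\}.$$
*Suppose that all $R_x$ are finite, or that $\xi\in\{0,\omega_1\}$. Then $S\in\mathcal F_\xi(N)$ implies $S^*\in\mathcal F_\xi(T)$.*

*Proof.* Projection along a compact factor is a closed map, so $S^*$ is closed when $S$ is closed. The operation $*$ commutes with arbitrary unions. It also commutes with the intersection of a decreasing sequence $(S_n)$ whenever all the sets $R_x\cap S_n$ are compact. This is the case if all $R_x$ are finite, or if all $S_n$ are closed.

The intersections in the definition of $\mathcal F_\xi$ can be taken decreasing, because the classes are closed under finite intersections. The lemma follows by induction for countable $\xi$, and directly for $\xi=\omega_1$. ∎

## 3. A space with complexities $[2,\beta]$

Fix $\beta\in[2,\omega_1]$ and a universal set $U\in\mathcal F_\beta(C^2)$. Put
$$M=C^3,\qquad Y=U\times C\in\mathcal F_\beta(M).$$
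In this section a bar always denotes closure in the metric space $M$.

There are continuum many sequences of countable (possibly empty) subsets of $Y$. List them as $(D^t_n)_{n\in\omega}$, $t\in C$.

Let $z=(a,b,t)\in M\setminus Y$. For every pair of integers $0\le n\le k$ with $z\in\overline{D^t_n}$, choose a point of $D^t_n$ within distance $2^{-k}$ of $z$. Let $A_z\subset Y$ be the set of chosen points, which may be empty. It has two properties, the second because $z\notin Y$.

**(A1)** Every neighbourhood of $z$ in $M$ contains all but finitely many points of $A_z$.

**(A2)** If $z=(a,b,t)\in\overline{D^t_n}$, then $A_z\cap D^t_n$ is infinite.

Let $\Psi$ be the set $M$ with the following topology. The points of $Y$ are isolated. The basic neighbourhoods of $z\notin Y$ are the sets $\{z\}\cup(A_z\setminus F)$ with $F$ finite.

These neighbourhoods are compact, and by (A1) the topology refines that of $M$. So $\Psi$ is locally compact and Hausdorff. Our space is the subspace
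$$X=Y\cup\{\infty\}$$
of the one-point compactification $\Psi\cup\{\infty\}$.

**Proposition 2.** $\operatorname{Compl}(X)=[2,\beta]$.

### Step 1. The complexity is at most $\beta$ in every compactification

Let $K$ be a compactification of $X$ and put $T=K\setminus\{\infty\}$. Let $R$ be the closure of $\{(y,y):y\in Y\}$ in $T\times M$. Each $y\in Y$ is isolated in $X$, hence in $K$, so $R_y=\{y\}$.

Now let $x\in T\setminus Y$. Choose an open neighbourhood $V$ of $x$ that misses a neighbourhood of $\infty$. Then $V\cap Y$ lies in a compact subset of $\Psi$. Hence all but finitely many of its points lie in some finite union $A_{z_1}\cup\dots\cup A_{z_m}$.

For every finite $F\subset Y$, the set $V\setminus F$ is still a neighbourhood of $x$, so $R_x\subset\overline{(V\cap Y)\setminus F}$. Thus every point of $R_x$ is an accumulation point of $V\cap Y$ in $M$. By (A1),
$$R_x\subset\{z_1,\dots,z_m\}\subset M\setminus Y.$$

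So all sections of $R$ are finite and $Y^*=Y$. Lemma 1 gives $Y\in\mathcal F_\beta(T)$, and (1) gives $c(X,K)\le\beta$.

### Step 2. A compactification for each $\gamma\in[2,\beta]$

Fix $\gamma\in[2,\beta]$. By universality there is $a\in C$ with $c(U_a,C)=\gamma$. Define $h:M\to[0,1]$ by $h(a',b,t)=|a'-a|$.

Since $Y$ is nonempty and analytic, there is a continuous map $p:P\to M$ with image $Y$. For each $y\in Y$ choose $\tau(y)\in p^{-1}(y)$, and put
$$\hat y=\bigl(y,\ h(y)\tau(y)\bigr),\qquad \Gamma=\{\hat y:y\in Y\}.$$
Let $L$ be the closure of $\Gamma$ in $\Psi\times[0,1]$. It is locally compact. Let $K_\gamma=L\cup\{\infty\}$ be its one-point compactification.

The set $\Gamma$ is discrete. Since $[0,1]$ is compact, a set $S\subset Y$ lies in a compact subset of $\Psi$ if and only if $\{\hat y:y\in S\}$ lies in a compact subset of $L$. Therefore the map $y\mapsto\hat y$, $\infty\mapsto\infty$ is a homeomorphism of $X$ onto the dense subspace $\Gamma\cup\{\infty\}$ of $K_\gamma$.

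So $K_\gamma$ is a compactification of $X$, and $c(X,K_\gamma)=c(\Gamma,L)$ by (1). We show that this complexity is $\gamma$.

### Step 3. $c(\Gamma,L)\le\gamma$

In the metric space $M\times[0,1]$ consider the set
$$W=\bigl(\{a\}\times U_a\times C\times[0,1]\bigr)\ \cup\ \{(z,r):h(z)>0,\ r/h(z)\in P\}.$$
The first term is in $\mathcal F_\gamma$. The second is $G_\delta$, hence in $\mathcal F_2$. So $W\in\mathcal F_\gamma(M\times[0,1])$. The inclusion $L\to M\times[0,1]$ is continuous, so it suffices to prove that $\Gamma=L\cap W$.

Clearly $\Gamma\subset L\cap W$. Let $(z,r)\in L\cap W$. Since $\Psi$ is first countable, there are $y_j\in Y$ with $\hat y_j\to(z,r)$ in $\Psi\times[0,1]$.

If $h(z)=0$, then $z\in Y$ by the definition of $W$. If $h(z)>0$, then $\tau(y_j)\to r/h(z)\in P$, and taking limits in $M$ gives
$$z=\lim_j y_j=\lim_j p(\tau(y_j))=p\bigl(r/h(z)\bigr)\in Y.$$
In both cases $z$ is isolated in $\Psi$. Hence $y_j=z$ for large $j$, and $(z,r)=\hat z\in\Gamma$.

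### Step 4. $c(\Gamma,L)\ge\gamma$

Suppose that $\Gamma=\Phi(F_n)$, where $\Phi$ has level $\xi<\gamma$ and the sets $F_n$ are closed in $L$, hence in $\Psi\times[0,1]$. Put
$$Y_n=\{y\in Y:\hat y\in F_n\},\qquad H=\Phi\bigl(\overline{Y_n}\bigr)\in\mathcal F_\xi(M).$$
By (M), $Y\subset H$. Choose $t\in C$ such that, for every $n$, the set $D^t_n$ is a dense subset of $Y_n$ in the metric topology.

We claim that every point $z\in H$ of the form $z=(a,b,t)$ belongs to $Y$. Suppose that $z\notin Y$, and consider any $n$ with $z\in\overline{Y_n}=\overline{D^t_n}$. By (A2), some sequence $(y_j)$ in $Y_n$ converges to $z$ in $\Psi$. Since $h(z)=0$ and $\tau$ is bounded, $\hat y_j\to(z,0)$. Hence $(z,0)\in F_n$.

As this holds for every such $n$, property (M) gives $(z,0)\in\Phi(F_n)=\Gamma$. This contradicts $z\notin Y$ and proves the claim.

It follows that
$$U_a=\{b\in C:(a,b,t)\in H\}\in\mathcal F_\xi(C),$$
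contrary to $c(U_a,C)=\gamma$.

### Conclusion

Steps 1–4 give $[2,\beta]\subset\operatorname{Compl}(X)\subset[0,\beta]$. If $X$ had complexity $0$ or $1$ in some compactification, it would be $\sigma$-compact, hence $F_\sigma$ in $K_2$. But $c(X,K_2)=2$. This proves Proposition 2. ∎

## 4. Moving the left endpoint

As in [5, 6], we add a metrizable summand of complexity $\alpha$. For this we need the following known lemma. The separable metrizable case is in [5, Theorem 2.3], and the general case appears in [6], where it is credited to Holický and Spurný. The proof below combines the selection idea of [2] with the argument in [6].

**Lemma 3.** *Let $K$ and $K'$ be compactifications of a hereditarily Lindelöf space $Z$, and let $\xi\le\omega_1$. If $Z\in\mathcal F_\xi(K)$, then $Z\in\mathcal F_\xi(K')$.*

*Proof.* Let $R$ be the closure of $\{(z,z):z\in Z\}$ in $K'\times K$. Every section $R_x$ is compact and nonempty. A net in $Z$ converges to a point $z\in Z$ in $K$ if and only if it does so in $K'$. Hence
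$$R_x=\{x\}\ \text{ for }x\in Z,\qquad R_x\cap Z=\emptyset\ \text{ for }x\in K'\setminus Z.\tag{2}$$
Thus $Z^*=Z$, and Lemma 1 settles the cases $\xi=0$ and $\xi=\omega_1$.

Otherwise write $Z=\Phi(F_n)$, with $\Phi$ of level $\xi\ge1$ and all $F_n$ closed in $K$. For $x\in K'$ put $Q_0(x)=R_x$ and
$$Q_{n+1}(x)=\begin{cases}Q_n(x)\cap F_n&\text{if this set is nonempty,}\\ Q_n(x)&\text{otherwise.}\end{cases}$$
By compactness we can choose $s(x)\in\bigcap_nQ_n(x)$. Put $B_n=s^{-1}(F_n)\subset K'$. By (2),
$$Z=s^{-1}(Z)=\Phi(B_n).$$

We have $x\in B_n$ if and only if $Q_n(x)$ meets $F_n$. Whether this happens depends only on which of the finitely many closed sets
$$\Bigl(\bigcap_{i\in I}F_i\Bigr)^{*},\qquad\emptyset\ne I\subset\{0,\dots,n\},$$
contain $x$. So $B_n$ is a finite union of sets $F\cap G$, with $F$ closed and $G$ open in $K'$.

For each such $G$, cover the Lindelöf set $Z\cap G$ by countably many open sets whose closures lie in $G$, and replace $G$ by the union of these closures. This produces $F_\sigma$ sets $B'_n$ with $Z\cap B_n\subset B'_n\subset B_n$. By (M), $Z=\Phi(B'_n)$.

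Finally, substituting $F_\sigma$ sets into a formula of level $\xi\ge1$ gives an $\mathcal F_\xi$ set. This is clear for $\xi=1$ and follows by induction for larger $\xi$. ∎

**Proof of the Theorem.** Let $X$ be the space of Proposition 2. Choose $Z\subset C$ with $c(Z,C)=\alpha$. Then $Z$ has complexity $\alpha$ in its closure in $C$. By Lemma 3, it has complexity $\alpha$ in every compactification.

Let $K$ be a compactification of the topological sum $X\oplus Z$. Let $K_X$ and $K_Z$ be the closures of the two summands in $K$. They meet $X\oplus Z$ exactly in $X$ and in $Z$, respectively. The classes $\mathcal F_\xi$ are closed under finite unions and intersections, so
$$c(X\oplus Z,K)=\max\{c(X,K_X),\,c(Z,K_Z)\}=\max\{c(X,K_X),\,\alpha\}.$$
Every compactification of $X$ occurs as some $K_X$: take its topological sum with a compactification of $Z$. Therefore
$$\operatorname{Compl}(X\oplus Z)=\{\max\{\gamma,\alpha\}:2\le\gamma\le\beta\}=[\alpha,\beta].\qquad∎$$
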